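\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TQ}{\mathbb{T}_{\Q}}
\newcommand{\NQ}{N_{\Q}}
\newcommand{\RePart}{\operatorname{Re}}
\newcommand{\ImPart}{\operatorname{Im}}

\title{Sharp Divisibility for Rational Spherical Designs on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest rational circle designs of strengths $4$, $5$, $6$, and $7$
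are known to have $2304$, $4608$, $9216$, and $9216$ points.  We derive
all four lower bounds from one short argument.  A table of seven
integers shows that they are attained when nodes may be repeated.  For
distinct nodes, we prove without a computer that every sufficiently large
multiple of each bound occurs, and that the minimum is at most $150$
times the bound.  This is only a partial simplification of the known
theorem: we do not reprove that distinct nodes attain the bounds
themselves.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

Regard $S^1$ as the unit circle in $\C$, and let $\TQ=S^1\cap\Q(\ii)$ be
its group of rational points.  Following Delsarte, Goethals, and
Seidel~\cite{DGS}, call a nonempty finite set $X\subset S^1$ a
$t$-design if each polynomial in $x,y$ of degree at most $t$ has the same
mean on $X$ as on $S^1$.  A nonempty finite list with this property, in
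which entries may be repeated, will be called a \emph{$t$-multidesign}.
Its size $|X|$ counts repetitions.  Either object is rational if its
points lie in $\TQ$.  Let $\NQ(t)$ be the least size of a rational
$t$-design, and put
\[
 n_4=2304,\qquad n_5=4608,\qquad n_6=n_7=9216.
\]

Cui, Xia, and Xiang~\cite{CXX} obtained rational multidesigns of every
strength, in the form of designs with rational weights, and asked whether
$\NQ(4)$ is finite.  Cheng, Hu, and Yu~\cite{CHY} and, independently,
Misawa, Sawa, and \v{S}piranec~\cite{MSS} proved that
\begin{equation}\label{eq:known}
 \NQ(t)=n_t\qquad(4\leq t\leq7).
\end{equation}
In both papers the lower bound is a divisibility condition, and the upper
bound comes from long explicit lists of points with large denominators.
In~\cite{CHY} these lists are found and checked by computer.  The
divisibility is proved there one strength at a time, by a four-parameter
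lifting at strength $5$ and an eleven-term trigonometric polynomial at
strength $6$, each followed by a $2$-adic case analysis.

Our first result is a single short proof of the three divisibility
theorems \cite[Theorems~2.5, 2.6, and~2.9]{CHY}, under their original
hypotheses.  For a list $X$, let $P_k(X)$ be the sum of the $k$th powers
of its entries.

\begin{theorem}\label{thm:divisibility}
Let $X$ be a list of $N$ points of $\TQ$.
\begin{enumerate}
\item If $P_4(X)=0$, then $2304\mid N$.
\item If $P_k(X)=0$ for $k=1,3,4,5$, then $4608\mid N$.
\item If $P_k(X)=0$ for $1\leq k\leq6$, then $9216\mid N$.
\end{enumerate}
In particular, for $4\leq t\leq7$, the size of every rational $t$-design
or $t$-multidesign is a multiple of $n_t$.
\end{theorem}

The proof starts from a quartic that is integral at $2$ and $3$ on $\TQ$
and has mean $1/2304$.  This quartic is a variant of the function $\Phi_4$
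in~\cite{CHY}.  The simplification is to multiply it by $(1+x+y)/2$ and by
$x(x+1)/2$, which replaces both the lifting and the case analyses.  We
have not compared this argument with the local one in
\cite[Section~4]{MSS}, and claim no priority over it.

The three divisors are already attained on the twelve points whose
coordinates have denominator dividing $5$.

\begin{theorem}\label{thm:multi}
For $4\leq t\leq7$, the least size of a rational $t$-multidesign is
$n_t$.  It is attained by a list with entries in $5^{-1}\Z[\ii]\cap S^1$.
\end{theorem}

Misawa, Sawa, and \v{S}piranec~\cite{MSS} remove repetitions from a
multidesign by means of disjoint sets with equal moments, which they
obtain from the pigeonhole principle or the sunflower lemma.  Applying
their method to Theorem~\ref{thm:multi} shows, without any search, that
the divisors are also best possible for distinct nodes.

\begin{theorem}\label{thm:distinct}
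Let $4\leq t\leq7$.  There is a rational $t$-design of $mn_t$ distinct
points for some $m$ with $1\leq m\leq150$, and also for every sufficiently
large integer $m$.  Hence
\[
 n_t\leq\NQ(t)\leq150\,n_t,
\]
and $n_t$ is the greatest common divisor of the sizes of rational
$t$-designs.
\end{theorem}

\emph{These results fall short of a new proof of \eqref{eq:known}.}  They
give its lower bound in full, and they give equality when repetitions are
allowed.  They do not give the case $m=1$ of Theorem~\ref{thm:distinct},
for which one still needs the explicit configurations of
\cite[Theorems~1.1, 1.4, and~1.6]{CHY} or \cite[Theorem~4.21]{MSS}.  Nor
do we treat the results of~\cite{CHY} on nonuniqueness, arbitrary
strength, or torus immersions.  No result of either paper is assumed
below.

Section~\ref{sec:divisibility} proves Theorem~\ref{thm:divisibility} and
draws consequences for symmetry and exact strength.
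Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}.
Section~\ref{sec:distinct} proves Theorem~\ref{thm:distinct} and states
the remaining problem.

\section{Fourier moments and cardinality divisors}\label{sec:divisibility}

If a polynomial is integral on $\TQ$ and is averaged correctly by a list,
then the denominator of its mean divides the length of the list.  We make
this precise at the primes $2$ and $3$, and then write down three such
polynomials.

\subsection{Moments and integrality}

Write $z=x+\ii y$.  On $S^1$, the complex polynomials in $x,y$ of degree
at most $t$ are the Laurent polynomials $f=\sum_{|k|\leq t}c_kz^k$, and
the mean of $f$ is $c_0$.  Also $P_{-k}=\overline{P_k}$.  This gives the
usual criterion: $X$ is a $t$-multidesign if and only if
$P_1(X)=\cdots=P_t(X)=0$.  Call $k\geq1$ a \emph{frequency} of $f$ if
$c_k$ or $c_{-k}$ is nonzero.

Let $R$ be the ring of rational numbers with denominator prime to $6$.
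Since $R/2R$ has two elements,
\begin{equation}\label{eq:half}
 \frac{u(u+v)}2\in R\qquad(u\in R,\ v\in1+2R).
\end{equation}

\begin{lemma}\label{lem:mean}
Suppose that $f(\TQ)\subset R$ and that $f$ has mean $1/n$, where
$n=2^a3^b$.  If $X$ is a list in $\TQ$ with $P_k(X)=0$ for every frequency
$k$ of $f$, then $n$ divides $|X|$.
\end{lemma}

\begin{proof}
We have $|X|/n=\sum_{z\in X}f(z)\in R$.
\end{proof}

The next lemma collects classical facts about Pythagorean triples.

\begin{lemma}\label{lem:triples}
If $x+\ii y\in\TQ$, then $x$, $y$, and $xy/12$ lie in $R$, while $x+y$ and
$y^2-x^2$ lie in $1+2R$.
\end{lemma}

\begin{proof}
Write $(x,y)=(a/c,b/c)$ with $a^2+b^2=c^2$ and $\gcd(a,b)=1$.  The squares
modulo $4$ show that $c$ is odd and exactly one of $a,b$ is even.  Odd
squares are $1$ modulo $8$, so the even one is a multiple of $4$.  The
squares modulo $3$ show that $3\nmid c$ and $3\mid ab$.  Thus $c$ is a unit
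of $R$, $12\mid ab$, and both $a+b$ and $b^2-a^2$ are odd.
\end{proof}

\subsection{The divisors at strengths four through seven}

\begin{proof}[Proof of Theorem~\ref{thm:divisibility}]
Put $q=xy/12$.  Since $\RePart z^4=1-8x^2y^2$ and
$\ImPart z^4=4xy(x^2-y^2)$ on $S^1$,
\[
 g:=\frac{q\,(q+y^2-x^2)}2
 =\frac{1-\RePart z^4-24\ImPart z^4}{2304}.
\]
So $g$ has mean $1/2304$, and its only frequency is $4$.  Consider the
following products.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 h&\text{mean of }h&\text{mean of }gh&\text{possible frequencies of }gh\\
 \hline
 1&1&1/2304&4\\
 (1+x+y)/2&1/2&1/4608&1,3,4,5\\
 x(x+1)/2&1/4&1/9216&1,2,3,4,5,6
\end{array}
\]
The means multiply because $4$ is not a frequency of $h$.  By
Lemma~\ref{lem:triples} and \eqref{eq:half}, both $g$ and $h$ map $\TQ$
into $R$.  Lemma~\ref{lem:mean}, applied to $gh$, gives the three
assertions.
\end{proof}

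\subsection{Symmetry and exact strength}

Let $\mu_2=\{\pm1\}$ and $\mu_4=\{\pm1,\pm\ii\}$.  The first part of the
next corollary recovers the divisors of
\cite[Theorems~2.11 and~2.12]{CHY} without assuming invariance under
conjugation.

\begin{corollary}\label{cor:symmetry}
Let $X$ be a rational $4$-design.
\begin{enumerate}
\item If $X$ is invariant under $\mu_d$, where $d\in\{2,4\}$, then $2304d$
divides $|X|$.
\item If $|X|=n_t$, where $t\in\{4,5,7\}$, then $X$ is not a
$(t+1)$-design.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $Y$ consist of one point from each orbit.  Then $|X|=d|Y|$
and $P_4(Y)=P_4(X)/d=0$, so $2304$ divides $|Y|$.  For $t=4,5$, part (2) is
immediate from Theorem~\ref{thm:divisibility}.  For $t=7$, apply
Lemma~\ref{lem:mean} to $q^4=(1-\RePart z^4)^2/1152^2$.  This has degree
$8$ and mean $2^{-15}3^{-3}$, whereas $2^{15}\nmid9216$.
\end{proof}

\section{Constructions of optimal multidesigns}\label{sec:multi}

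One list of strength $4$ suffices for all four strengths.  For lists $A$
and $X$, let $AX$ be the list of all $|A||X|$ products.  Then
$P_k(AX)=P_k(A)P_k(X)$.  We call $X$ \emph{separated} if the fourth powers
of its entries are pairwise distinct.

\begin{lemma}\label{lem:completion}
If $X$ is a $4$-multidesign, then $\mu_2X$ is a $5$-multidesign and
$\mu_4X$ is a $7$-multidesign.  If $X$ is separated, none of these three
lists has a repeated entry.
\end{lemma}

\begin{proof}
We have $P_k(\mu_d)=0$ unless $d\mid k$, which gives the first assertion.
An equality $uz=u'z'$ with $u,u'\in\mu_4$ implies $z^4=(z')^4$, which
gives the second.
\end{proof}

The construction comes from the triangle $(3,4,5)$.  For
$\zeta=(3+4\ii)/5$ we have $\RePart\zeta^4=-527/625$, and so
\[
 625\,\zeta^4+1054+625\,\overline\zeta^{\,4}=0,
 \qquad 625+1054+625=2304.
\]
Quarter-turns do not affect this relation, and we use them to cancel the
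first three moments.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $W$ be the list with the following numbers of entries at each
abscissa.  When $|x|<1$, the entries are shared equally between the two
conjugate points.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
 x&1&4/5&3/5&0&-3/5&-4/5&-1\\
 \hline
 \text{entries}&274&280&340&520&310&320&260
\end{array}
\]
There are $2304$ entries, and all moments of $W$ are real.  The values of
$\RePart z^k$ for $k=1,2,3,4$ are
\[
 \tfrac45,\ \tfrac7{25},\ -\tfrac{44}{125},\ -\tfrac{527}{625}
 \quad\text{at }x=\tfrac45,
 \qquad
 \tfrac35,\ -\tfrac7{25},\ -\tfrac{117}{125},\ -\tfrac{527}{625}
 \quad\text{at }x=\tfrac35.
\]
Replacing $x$ by $-x$ multiplies the $k$th value by $(-1)^k$.  Therefore
\begin{align*}
 P_1(W)&=14-40\cdot\tfrac45+30\cdot\tfrac35=0,\\
 P_2(W)&=534-520+(600-650)\cdot\tfrac7{25}=0,\\
 P_3(W)&=14+40\cdot\tfrac{44}{125}-30\cdot\tfrac{117}{125}=0,\\
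 P_4(W)&=1054-1250\cdot\tfrac{527}{625}=0.
\end{align*}
By Lemma~\ref{lem:completion}, the lists $W$, $\mu_2W$, and $\mu_4W$ attain
the bounds of Theorem~\ref{thm:divisibility}.
\end{proof}

\section{Constructions with distinct nodes}\label{sec:distinct}

We turn $W$ into separated designs in two ways.  The counting arguments
in Proposition~\ref{prop:sunflower} and Lemma~\ref{lem:trade} follow the
method of~\cite{MSS}, and we prove both in full.

For each prime $p\equiv1\pmod4$, fix a Gaussian prime $\pi_p$ of norm $p$
and put $\rho_p=\pi_p/\overline{\pi}_p\in\TQ$.  Let $v_p$ denote the
valuation of $\Q(\ii)$ at $\pi_p$.  Then $v_p(\rho_p)=1$ and
$v_p(\rho_{p'})=0$ for $p'\neq p$.  Call $p$ \emph{new} for a list if $v_p$
vanishes on all its entries.  All but finitely many of these primes are
new for any given list, and all except $5$ are new for $W$.

\subsection{An explicit upper bound}

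We use the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}: a family of
more than $s!\,(K-1)^s$ distinct sets of size $s$ has $K$ members whose
pairwise intersections are all equal.

\begin{proposition}\label{prop:sunflower}
For some $m$ with $1\leq m\leq150$, there is a separated rational
$4$-design of size $2304m$.
\end{proposition}

\begin{proof}
There are $80$ primes $p\equiv1\pmod4$ with $13\leq p\leq1009$.  Let
$\Omega$ be the set of products of subsets of the corresponding $\rho_p$.
The valuations $v_p$ distinguish these products, so $|\Omega|=2^{80}$.  Let
$\gamma$ be the product of the $80$ numbers $\overline\pi_p$.  Then
$\gamma\Omega\subset\Z[\ii]$ and $|\gamma|^2<2^{800}$.

Put $s=150$ and $K=2304$.  For an $s$-subset $A$ of $\Omega$, the number
$\gamma^kP_k(A)$ is a Gaussian integer of modulus at most $s|\gamma|^k$.
Hence the vector $(P_1(A),\ldots,P_4(A))$ takes at most
\[
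 \prod_{k=1}^4\bigl(3s|\gamma|^k\bigr)^2
 =450^8|\gamma|^{20}<2^{8072}
\]
values.  Since $s^2K<2^{26}$,
\[
 \frac1{s!\,K^s}\binom{2^{80}}s
 \geq\left(\frac{2^{80}}{s^2K}\right)^s>2^{8100}.
\]
So more than $s!\,K^s$ of the $s$-subsets share one vector of moments.
Apply the sunflower lemma to them and delete the common intersection.
This leaves pairwise disjoint sets $A_1,\ldots,A_K$ of one size $m$, with
$1\leq m\leq150$, whose first four moments agree.

Write $W=(z_1,\ldots,z_K)$, and let $X$ be the list of all $z_ja$ with
$1\leq j\leq K$ and $a\in A_j$.  For $1\leq k\leq4$ we have
$P_k(X)=P_k(A_1)P_k(W)=0$.  If $(z_ja)^4=(z_la')^4$ with $a\in A_j$ and
$a'\in A_l$, then the valuations $v_p$ with $p>5$ give $a=a'$, and
disjointness gives $j=l$.  Thus $X$ is separated.
\end{proof}

\subsection{Large multiples from exact trades}

\begin{lemma}\label{lem:trade}
Let $p\neq p'$ be primes congruent to $1$ modulo $4$.  The group generated
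by $\rho_p$ and $\rho_{p'}$ contains disjoint finite sets $A$ and $B$ with
$1\in A$ and $P_k(A)=P_k(B)$ for $0\leq k\leq4$.
\end{lemma}

\begin{proof}
The set $\{\rho_p^a\rho_{p'}^b:0\leq a,b<s\}$ has $2^{s^2}$ subsets.
Multiplication by $(\overline\pi_p\overline\pi_{p'})^s$ maps it into
$\Z[\ii]$.  Counting as above, $(P_0,\ldots,P_4)$ takes at most $2^{O(s)}$
values on its subsets.  For large $s$, two different subsets therefore
have the same value.  Delete their intersection.  The remaining sets have
equal size, so both are nonempty.  Divide both by an element of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
By Lemma~\ref{lem:completion}, it suffices to construct separated rational
$4$-designs with the stated multipliers.
Proposition~\ref{prop:sunflower} supplies one, say $X$, of size $2304m_0$
with $m_0\leq150$.  After a rational rotation we may assume $1\in X$.

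We use $X$ to absorb the repetitions of $W$ one at a time.  Define the
\emph{defect} of a list to be its size minus the number of distinct fourth
powers of its entries.  Let $Y$ be a rational $4$-multidesign of positive
defect, and let $w$ be an entry whose fourth power occurs more than once.
Choose primes $p\neq p'$ that are new for $X$ and $Y$, take $A$ and $B$
from Lemma~\ref{lem:trade}, and put $C=A\setminus\{1\}$.

Appending $wCX$ to $Y$ gives a $4$-multidesign.  It contains $wA$, made up
of the chosen entry $w$ and the entries $wc\cdot1$ with $c\in C$.  Replace
$wA$ by $wB$.  The result $Y'$ is a $4$-multidesign of size $|Y|+|C||X|$.
It consists of $Y$ with the chosen entry removed, together with the points
\[
 wcz\quad(c\in C,\ z\in X\setminus\{1\}),
 \qquad wb\quad(b\in B).
\]
On an added point, the valuations $v_p$ and $v_{p'}$ determine the factor
$c$ or $b$.  They do not both vanish there, because $1\notin C\cup B$.
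Since $C\cap B=\varnothing$ and $X$ is separated, the fourth powers of the
added points differ from one another and from those of $Y$.  So the defect
of $Y'$ is one less than that of $Y$.

Starting from $W$ and repeating this step, we reach a separated design
$X'$ of size $2304m_1$ with $m_1\equiv1\pmod{m_0}$.  Every sufficiently
large integer has the form $r_0m_0+r_1m_1$ with integers $r_0,r_1\geq0$.
Take $r_0$ copies of $X$ and $r_1$ copies of $X'$, and rotate them by
distinct powers of $\rho_p$, where $p$ is new for both.  The valuation
$v_p$ distinguishes the copies, so their union is a separated $4$-design
of size $2304(r_0m_0+r_1m_1)$.  The last sentence of the theorem now
follows from Theorem~\ref{thm:divisibility}.
\end{proof}

\subsection{The first multiple}

Proposition~\ref{prop:sunflower} cannot reach $m=1$ by a sharper count,
since two distinct points never have the same first moment.  By
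Lemma~\ref{lem:completion} and Theorem~\ref{thm:divisibility}, an
affirmative answer to the following question would give a proof of all
four equalities in \eqref{eq:known} that can be checked by hand.

\begin{problem}
Can one prove, without a computer search, that some separated rational
$4$-design has fewer than $4608$ points?
\end{problem}

\end{document}
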